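\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\co}{\boldsymbol c}
\newcommand{\Na}{\operatorname{Na}}
\newcommand{\QMax}{\operatorname{QMax}}
\newcommand{\td}{\operatorname{tr.deg}}
\newcommand{\stf}{\star_{\!f}}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}

\begin{document}

\title[Uppers to zero and Serre's problem]
{Uppers to zero and Serre's problem\\ in polynomial rings}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
To a commutative ring $R$ we attach an invariant $\delta(R)$, defined by the prime ideals with proper content in the polynomial rings over $R$. A domain is quasi-Pr\"ufer exactly when this invariant is zero. We prove stability theorems for projective $R[X_1,\dots,X_n]$-modules of rank at least $\delta(R)+2$, for every $n$ and with no hypothesis on chain conditions or Krull dimension. Such modules are extended from $R$ as soon as they are stably extended. If $R$ is local with infinite residue field, or is a semistar Nagata ring, they all split off a free summand and are cancellative. We also solve Serre's problem over an arbitrary quasi-Pr\"ufer domain $D$: a projective $D[X_1,\dots,X_n]$-module is extended if and only if its determinant is. Thus all of them are extended if and only if $D$ is seminormal. The Lequain--Simis theorem is the integrally closed case.
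\end{abstract}

\maketitle

\section{Introduction and background results}

Let $R$ be a commutative ring with identity and let $X=(X_1,\dots,X_n)$ be a family of indeterminates. We write $(X)$ for the ideal of $R[X]$ that they generate, and $k(\p)$ for the residue field at a prime $\p$. We say that $R$ \emph{has infinite residue fields} if $R/\m$ is infinite for every maximal ideal $\m$. The \emph{content} $\co(I)$ of an ideal $I$ of $R[X]$ is the ideal of $R$ generated by the coefficients of its elements. If $(R,\m)$ is local and $T$ is one indeterminate, $R(T):=R[T]_{\m[T]}$ is the \emph{Nagata ring} of $R$.

Let $D$ be an integral domain. An \emph{upper to zero} is a nonzero prime of $D[T]$ that contracts to $(0)$. The domain $D$ is \emph{quasi-Pr\"ufer} if each prime $Q$ of $D[T]$ with $\co(Q)\neq D$ equals $(Q\cap D)[T]$. It is equivalent to require that each upper to zero have content $D$, or that the integral closure of $D$ be a Pr\"ufer domain (cf. \cite[Theorem 1.1]{cf2} and \cite[Section 6.5]{fhp}).

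For semistar operations we use the notation of \cite{cf1}. Let $\star$ be a semistar operation on $D$ such that $D^\star$ is not the quotient field. The \emph{$\star$-Nagata ring} $\Na(D,\star)$ is the localization of $D[T]$ at the complement of $\bigcup\{\p[T]\mid \p\in\QMax^{\stf}(D)\}$. The domain $D$ is \emph{$\stf$-quasi-Pr\"ufer} precisely when all these $D_\p$ are quasi-Pr\"ufer \cite[Theorem 2.16]{cf2}. Chang and Fontana constructed a semistar operation $[\star]$ on $D[T]$, and proved that this happens if and only if each upper to zero is quasi-$[\star]$-maximal \cite[Corollary 2.4]{cf1}. For $\star=t$ one obtains the UM$t$-domains.

All projective modules in this paper are finitely generated and of constant rank. Let $P$ be a projective module over a ring $A$, with dual $P^*$. The \emph{order ideal} of $p\in P$ is $O(p):=\{\alpha(p)\mid\alpha\in P^*\}$; its formation commutes with base change. The element $p$ is \emph{unimodular} if $O(p)=A$, that is, if it generates a free direct summand of rank one. The module $P$ is \emph{cancellative} if $P\oplus A^j\cong P'\oplus A^j$ implies $P\cong P'$. When $A=R[X]$, we set $P_0:=P/(X)P$. We call $P$ \emph{extended} if $P\cong P_0\otimes_RA$, and \emph{stably extended} if some $P\oplus A^j$ is extended.

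The \emph{transvections} of $P\oplus A$ are the automorphisms
$$
\Delta_q(p,a):=(p+aq,a),\qquad \Gamma_\alpha(p,a):=(p,a+\alpha(p))\qquad(q\in P,\ \alpha\in P^*).
$$
They generate a group $E(P\oplus A)$, which for $P=A^r$ is the elementary group $E_{r+1}(A)$. For an ideal $\mathfrak a$ of $A$, let $E(P\oplus A,\mathfrak a)$ be the normal subgroup of $E(P\oplus A)$ generated by the $\Delta_q$ and $\Gamma_\alpha$ with $q\in\mathfrak aP$ and $\alpha\in\mathfrak aP^*$. Its elements are congruent to the identity modulo $\mathfrak a$. Since transvections lift, both groups map onto the corresponding groups over any quotient of $A$.

The next lemma lists the results that we use without proof. For (1)--(3) see \cite{q}, \cite{su} and \cite[Chapters V and VI]{lam}; for (4), \cite{sw}; for (5), \cite{he}; for (6), \cite[Theorem 1.1]{cf2}; and for (7), \cite[Proposition 3.1]{fl}.

\begin{lemma}\label{known}
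Let $R$ be a ring and $D$ an integral domain.
\begin{enumerate}
\item If $K$ is a field, projective $K[X]$-modules are free, and $E_m(K[X])$ is transitive on the unimodular columns of length $m\geq3$.
\item A projective $R[X]$-module that is free over $R_\m[X]$ for each maximal ideal $\m$ of $R$ is extended.
\item A projective $R[T]$-module that becomes free after a monic polynomial is inverted is free.
\item For $n\geq1$, all invertible $D[X]$-modules are extended if and only if $D$ is seminormal.
\item If $\dim R\leq d$, projective $R$-modules of rank greater than $d$ have unimodular elements and are cancellative.
\item If $D$ is quasi-Pr\"ufer, so are $D_\p$ and $D_\p(T)$, for each prime $\p$.
\item The maximal ideals of $\Na(D,\star)$ are the extensions of the ideals $\p[T]$ with $\p\in\QMax^{\stf}(D)$, and the corresponding localizations are the rings $D_\p(T)$.
\end{enumerate}
\end{lemma}

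The results of \cite{cf1} show how Pr\"ufer-like properties of ideals pass from $D$ to $D[T]$. The corresponding question for modules is Serre's problem, which has two classical answers. The first concerns Pr\"ufer domains: over them all projective $D[X]$-modules are extended. This is due to Brewer and Costa \cite{bc1} in dimension one, and to Lequain and Simis \cite{ls} in general. Brewer and Costa also studied the part played by seminormality, with positive results in dimension one \cite{bc2}. The second concerns Noetherian rings of dimension $d\geq1$. Here projective $R[X]$-modules of rank greater than $d$ have unimodular elements and are cancellative, by work of Suslin \cite{su}, Bhatwadekar and Roy \cite{br}, Rao \cite{ra} and Lindel \cite{li}. Without the Noetherian hypothesis, Yengui \cite{ye} proved that stably free modules of rank greater than $d$ are free when there is one variable, and Abedelfatah \cite{ab} did the same for one Laurent variable.

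We show that a single invariant, defined by uppers to zero, accounts for both answers. This \emph{Pr\"ufer defect} $\delta(R)$ vanishes on quasi-Pr\"ufer domains of any dimension, and is at most $d-1$ on Noetherian rings of dimension $d\geq 1$. Theorem \ref{main} gives splitting and cancellation in rank at least $\delta(R)+2$ when the residue fields are infinite, and an extension theorem in the same range for every ring. It yields the solution of Serre's problem over all quasi-Pr\"ufer domains (Corollary \ref{qp}), and a classification of the projective modules over polynomial extensions of $\Na(D,\star)$ when $D$ is $\stf$-quasi-Pr\"ufer (Corollary \ref{nagata}).

The main new step is Theorem \ref{avoid}. It constructs a polynomial self-map of affine space over $R$ that avoids a given closed set and is congruent to the identity modulo a given ideal. The shears used there are modelled on those used by Gromov \cite{gr} and Winkelmann \cite{wi} for complements of subvarieties of codimension two in $\mathbb C^n$. Lemma \ref{dilate} is a form of the dilation arguments of Quillen \cite{q} and Suslin \cite{su}. The idea of obtaining unimodular elements by a substitution close to the identity goes back to Lindel \cite{li}.

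\section{Projective modules and polynomial rings}

Let $Y=(Y_1,\dots,Y_N)$, let $Q$ be a prime of $R[Y]$ and set $\q:=Q\cap R$. The \emph{relative height} of $Q$ is
$$
h(Q):=\operatorname{ht}(Q/\q[Y])=N-\td\big(k(Q)/k(\q)\big).
$$
For example, the uppers to zero are the primes of $D[T]$ of relative height one that lie over $(0)$. The \emph{Pr\"ufer defect} of $R$ is
$$
\delta(R):=\sup\{h(Q)\mid N\geq1,\ Q \mbox{ a prime of } R[Y_1,\dots,Y_N],\ \co(Q)\neq R\}.
$$
Note that $\co(Q)\neq R$ means $Q\subseteq\m[Y]$ for some maximal ideal $\m$. Recall also that $R$ has \emph{valuative dimension} at most $d$ if $\dim R[Y_1,\dots,Y_N]\leq d+N$ for all $N\geq0$. This holds for Noetherian rings of dimension at most $d$.

\begin{lemma}\label{defect}
Let $R$ be a ring.
\begin{enumerate}
\item[(a)] Let $R'$ be an $R$-algebra with $\td(k(\p')/k(\p'\cap R))\leq e$ for each prime $\p'$ of $R'$. Then $\delta(R')\leq\delta(R)+e$. In particular, $\delta$ does not increase in quotients or localizations. Moreover, $\delta(R)=\sup_\m\delta(R_\m)$.
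\item[(b)] If $R$ is local, then $\delta(R(T))\leq\delta(R)$.
\item[(c)] A domain $D$ is quasi-Pr\"ufer if and only if $\delta(D)=0$.
\item[(d)] If $R$ has valuative dimension at most $d$, with $d\geq1$, then $\delta(R)\leq d-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If a prime $Q'$ of $R'[Y]$ has proper content, so does its contraction $Q$ to $R[Y]$. Additivity of transcendence degree gives $h(Q)\geq h(Q')-e$. For the last assertion, a prime contained in $\m[Y]$ extends to a prime of $R_\m[Y]$ with proper content and the same relative height.

(b) Let $Q'$ be a prime of $R(T)[Y]$ with proper content. Its contraction $Q$ to $R[T,Y]$ lies in $\m[T,Y]$. Passing from $R(T)$ to $R$ adds one variable and raises the transcendence degree of $k(Q')=k(Q)$ by at most one. Hence $h(Q')\leq h(Q)\leq\delta(R)$.

(c) If $\delta(D)=0$, then $D$ is quasi-Pr\"ufer by definition. For the converse we may assume that $(D,\m)$ is local. We show by induction on $N$, for all such domains at once, that a prime $Q\subseteq\m[Y]$ is extended from $D$. The case $N=1$ is the definition. By Lemma \ref{known} (6) the inductive hypothesis applies to $D(Y_1)$, so $Q$ is extended from $Q\cap D[Y_1]$. This prime lies in $\m[Y_1]$, and hence is extended from $D$.

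(d) Let $Q\subseteq\m[Y]$ and $h(Q)>0$. The chain $\q[Y]\subset Q\subsetneq\m[Y]\subset\m[Y]+(Y)$ has a refinement of length at least $h(Q)+1+N$. Thus $h(Q)\leq d-1$.
\end{proof}

From now on we assume that $\delta(R)$ is finite. The \emph{leading form} of a nonzero polynomial is its homogeneous component of highest total degree. If $I$ is an ideal of $B=R[X_1,\dots,X_N]$ and $g\in B^N$, we write $I(g)$ for the ideal of $B$ generated by the values $f(g)$, $f\in I$. Thus $I(g)=B$ says that the self-map of affine space defined by $g$ avoids the zero set of $I$.

\begin{theorem}\label{avoid}
Let $R$ be a ring with infinite residue fields and let $B:=R[X_1,\dots,X_N]$. Let $I$ be an ideal of $B$ and $J$ an ideal of $R$. Assume that
$$
I+JB=B=I+(X),
$$
and that $h(Q)\geq\delta(R)+2$ for each prime $Q$ of $B$ containing $I$.
\begin{enumerate}
\item[(a)] For each maximal ideal $\m$ of $R$, the ideal $I$ contains a polynomial whose leading form is not in $\m[X]$.
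\item[(b)] There are $e_j\in I$, $v_j\in R^N$ and $c_j\in R$, for $1\leq j\leq t$, such that
$$
e_j(X+Zv_j)=e_j(X)\ \mbox{ in } B[Z],\qquad e_j\equiv c_j \pmod{JB},
$$
and the vectors $c_jv_j$ generate $R^N$.
\item[(c)] There is $g=(g_1,\dots,g_N)\in B^N$ such that $g_i-X_i\in J\cdot(X)$ for all $i$, and $I(g)=B$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) The polynomials whose leading form is not in $\m[X]$ make up a multiplicative set $\mathcal S$. Suppose that $I\cap\mathcal S=\emptyset$, and choose a prime $Q\supseteq I$ disjoint from $\mathcal S$. Then $N\geq h(Q)\geq2$. Every homogeneous polynomial in $Q$ lies in $\m[X]$; in particular $X_N\notin Q$. Let $x_i$ be the image of $X_i$ in $k(Q)$, and let $Q'$ be the kernel of
$$
R[Y_1,\dots,Y_{N-1}]\to k(Q),\qquad Y_i\mapsto x_i/x_N .
$$
Homogenizing an element of $Q'$ with respect to $X_N$ gives a homogeneous element of $Q$ with the same coefficients. Hence $\co(Q')\subseteq\m$. On the other hand, $Q'\cap R=Q\cap R$ and $k(Q')\subseteq k(Q)$, so
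$$
h(Q')\geq h(Q)-1\geq\delta(R)+1 .
$$
This contradicts the definition of $\delta(R)$.

(b) Fix $\m$, and take $G\in I$ with leading form $F\notin\m[X]$. Since $R/\m$ is infinite, the vectors at which $F$ does not vanish span $(R/\m)^N$. Let $v\in R^N$ be a lift of a nonzero such vector.

Over $R_\m$ we can change coordinates linearly so that $v$ is the last basis vector. Then $G$ is the product of the unit $F(v)$ and a polynomial that is monic in the last variable. Consequently $B_\m/I_\m$ is a finite module over the ring $C$ of polynomials over $R_\m$ in the first $N-1$ new variables. Since $J(B_\m/I_\m)=B_\m/I_\m$, the determinant trick gives an element of $1+JC$ that lies in $I_\m$. Being in $C$, it is invariant under translation along $v$.

After multiplication by a suitable element of $R\setminus\m$, we obtain $e\in I$ and $c\in R\setminus\m$ with $e(X+Zv)=e(X)$ and $e\equiv c\pmod{JB}$. As $v$ varies, the vectors $cv$ span $(R/\m)^N$. As $\m$ varies too, they generate $R^N$, and finitely many of them suffice.

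(c) By (b) there are linear forms $\lambda_j\in B$ with $\sum_j\lambda_jc_jv_j=X$ in $B^N$. Define points of $B^N$ by
$$
x^{(0)}:=0,\qquad x^{(j)}:=x^{(j-1)}+\lambda_j\,e_j(x^{(j-1)})\,v_j\qquad(1\leq j\leq t),
$$
and set $g:=x^{(t)}$. The entries of $g$ have no constant term. Modulo $JB$ we have $g\equiv\sum_j\lambda_jc_jv_j=X$. Hence $g_i-X_i\in J\cdot(X)$.

We show by induction that $I(x^{(j)})=B$. For $j=0$ this follows from $I+(X)=B$. For $j>0$ put $b:=e_j(x^{(j-1)})$. By the invariance of $e_j$ we also have $b=e_j(x^{(j)})$, so $b\in I(x^{(j)})$. Since $x^{(j)}\equiv x^{(j-1)}\pmod b$,
$$
I(x^{(j)})=I(x^{(j)})+bB=I(x^{(j-1)})+bB=B. \qedhere
$$
\end{proof}

Let $P$ be a projective module over $B=R[X_1,\dots,X_N]$, and let $g\in B^N$. We denote by $P(g)$ the base change of $P$ along the substitution $X\mapsto g$, and by $p(g)\in P(g)$ the image of $p\in P$. If $P$ is the image of an idempotent matrix $\pi(X)$, then $P(g)$ is the image of $\pi(g)$. When $g(0)=0$, the modules $P(g)$ and $P$ have the same reduction modulo $(X)$. We next show that a substitution close to the identity changes neither $P$ nor the elementary orbit of an element.

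\begin{lemma}\label{dilate}
Let $s\in R$, and let $P$ be a projective $B$-module such that $P_s$ is free of rank $r\geq2$.
\begin{enumerate}
\item[(a)] There is $M\geq 1$ such that, whenever $g_i-X_i\in s^M(X)$ for all $i$, there is an isomorphism $\theta_g:P(g)\to P$ that is the identity modulo $(X)$.
\item[(b)] Let $u\in P\oplus B$, and assume that its image in $P_s\oplus B_s$ belongs to the orbit $E(P_s\oplus B_s)\cdot(0,1)$. Then $M$ and $\theta_g$ can be chosen so that
$$
(\theta_g\oplus1)\big(u(g)\big)\in E\big(P\oplus B,(X)\big)\cdot u .
$$
\end{enumerate}
\end{lemma}

\begin{proof}
Let $C:=B[Y_1,\dots,Y_N]$ and let $Z$ be a further indeterminate. We use two elementary facts, both valid for all large $M$.
\begin{enumerate}
\item[(D1)] If $f\in ZC_s[Z]$, then $f(s^MZ)$ is the image of an element of $ZC[Z]$.
\item[(D2)] If $f\in ZC[Z]$ has zero image in $C_s[Z]$, then $f(s^MZ)=0$.
\end{enumerate}

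(a) Let $P$ be the image of the idempotent matrix $\pi(X)$. A basis of $P_s$ gives matrices $\alpha,\beta$ over $B_s$ with $\alpha\beta=\pi$ and $\beta\alpha=1_r$. Set
$$
\theta:=\alpha(X)\beta(X+ZY),\qquad\theta':=\alpha(X+ZY)\beta(X),\qquad \pi':=\pi(X+ZY).
$$
Both $\theta$ and $\theta'$ are congruent to $\pi=\pi(X)$ modulo $Z\cdot(Y)$, and
$$
\theta\theta'=\pi,\qquad\theta'\theta=\pi',\qquad\pi\theta\pi'=\theta,\qquad\pi'\theta'\pi=\theta'.
$$
By (D1), after replacing $Z$ by $s^MZ$ we can lift $\theta$ and $\theta'$ to matrices over $C[Z]$ that are still congruent to $\pi$ modulo $Z\cdot(Y)$. By (D2), after increasing $M$ the four identities hold over $C[Z]$. Setting $Z=1$, we obtain an isomorphism $P(X+s^MY)\to P\otimes_BC$ that is the identity at $Y=0$. Now write $g=X+s^My$, with all $y_i\in(X)$, and substitute $Y=y$.

(b) Write $u=(p,a)$. Its column of coordinates over $B_s$ is $w=(\beta p,a)$, which by hypothesis is the last column of some $\varepsilon\in E_{r+1}(B_s)$. Put
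$$
\eta(Z):=\varepsilon(X+ZY)\,\varepsilon(X)^{-1}\in E_{r+1}(C_s[Z]).
$$
The coordinates of $(\theta\oplus1)(u(X+ZY))$ are $w(X+ZY)=\eta(Z)w(X)$. Thus, over $C_s[Z]$,
\begin{equation}\label{move}
(\theta\oplus1)\big(u(X+ZY)\big)=\eta(Z)\,u .
\end{equation}

Since $\eta(0)=1$, the matrix $\eta(Z)$ is a product of conjugates $\gamma\, e_{ij}(Zf)\gamma^{-1}$, where $\gamma\in E_{r+1}(C_s)$, $f\in C_s[Z]$, and $e_{ij}(\,\cdot\,)$ denotes an elementary matrix. The conjugate of $e_{ij}(Z^{2k}f)$ by an elementary matrix is a product of elementary matrices with off-diagonal entries divisible by $Z^k$. Indeed, this follows from the commutator relations, except when we conjugate by some $e_{ji}(c)$. In that case, first write
$$
e_{ij}(Z^{2k}f)=[\,e_{il}(Z^kf),\,e_{lj}(Z^k)\,],\qquad l\neq i,j .
$$
Hence, for $k$ a large power of $2$, the matrix $\eta(Z^k)$ is a product of matrices $e_{ij}(Z^2f)$. If $i,j\leq r$, we apply the same commutator formula with $l=r+1$. It follows that $\eta(Z^k)$ is a product of transvections of $(P\oplus B)\otimes_BC_s[Z]$ whose parameters are divisible by $Z$.

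Now replace $Z$ by $(s^MZ)^k$ throughout. For large $M$ the construction in (a) goes through. By (D1), the automorphism $\eta$ lifts to a product of transvections over $C[Z]$, each equal to the identity at $Z=0$. By (D2), after increasing $M$, equation \eqref{move} holds over $C[Z]$. Setting $Z=1$ and renaming the exponent of $s$, we obtain
$$
(\theta\oplus1)\big(u(X+s^MY)\big)=\eta_1u,\qquad\eta_1\in E\big((P\otimes_BC)\oplus C\big).
$$
Let $\eta_0$ be the value of $\eta_1$ at $Y=0$. The last equation shows that $\eta_0u=u$, so we may replace $\eta_1$ by $\eta_1\eta_0^{-1}$. Each transvection is the product of its value at $Y=0$ and a transvection with parameter divisible by the ideal $(Y)$. Therefore $\eta_1\eta_0^{-1}\in E((P\otimes_BC)\oplus C,(Y))$. Substituting $Y=y$ as in (a) finishes the proof.
\end{proof}

We can now address the question that motivates this paper. \textsl{To what extent does the behavior of uppers to zero determine the projective modules over $R[X_1,\dots,X_n]$, when $R$ is neither Noetherian nor Pr\"ufer?}

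\begin{theorem}\label{main}
Let $R$ be a ring, let $A:=R[X_1,\dots,X_n]$, and let $P$ be a projective $A$-module of rank $r$. In \textup{(a)--(c)}, assume that $R$ has infinite residue fields and that $r\geq\delta(R)+2$.
\begin{enumerate}
\item[(a)] Every unimodular element of $P_0$ lifts to a unimodular element of $P$.
\item[(b)] Let $u=(p,a)$ be a unimodular element of $P\oplus A$ such that the image of $p$ in $P_0$ is unimodular. Then $u\in E(P\oplus A)\cdot(0,1)$.
\item[(c)] Suppose that $P_0$ is free and that $E_m(R)$ is transitive on unimodular columns for all $m>r$; this is automatic if $R$ is local. Then $P$ has a unimodular element and is cancellative.
\item[(d)] For any ring $R$, if $P$ is stably extended and $r\geq\delta(R)+2$, then $P$ is extended.
\item[(e)] For any ring $R$ with $\delta(R)=0$, the module $P$ is extended if and only if $\bigwedge^rP$ is extended.
\end{enumerate}
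\end{theorem}

\begin{proof}
(a) Fix a unimodular $p_0\in P_0$. Call an ideal $J$ of $R$ \emph{good} if $p_0$ has a lift $p\in P$ with $O(p)+JA=A$. We must show that $(0)$ is good. Suppose it is not.

If the union of a chain of ideals is good, then so is a member of the chain. By Zorn's lemma there is an ideal $J$ maximal among those that are not good, and $J\neq R$. A lift of $p_0$ over $R/J$ always comes from a lift over $R$, since $(X)P$ maps onto $(X)(P/JP)$. By Lemma \ref{defect} (a), we may therefore replace $R$ by $R/J$. Now every nonzero ideal is good and $(0)$ is not.

It follows that $R$ is reduced, because an element that is unimodular modulo a nilpotent ideal is unimodular. Let $\p$ be a minimal prime of $R$. Then $R_\p$ is a field. By Lemma \ref{known} (1), there are $s\in R\setminus\p$ and $q_1,\dots,q_r\in P$ forming a basis of $P_s$. Since $sR$ is good, $p_0$ has a lift $p$ that is unimodular modulo $s$.

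Introduce new variables $T=(T_1,\dots,T_r)$ and set
$$
B:=R[X,T],\qquad \widetilde P:=P\otimes_AB,\qquad \widetilde p:=p+s\sum_iT_iq_i,\qquad I:=O(\widetilde p).
$$
Then $I+(X,T)=B$, and $I+s^MB=B$ for all $M$. Let $Q\supseteq I$ be a prime of $B$ and set $\q:=Q\cap R$. Then $s\notin Q$. Over $B_s$ the ideal $I$ is generated by the elements $f_i+sT_i$, where the $f_i\in A_s$ are the coordinates of $p$. These generate a prime of height $r$ in $k(\q)[X,T]$. Hence $h(Q)\geq r\geq\delta(R)+2$.

Choose $M$ for $\widetilde P$ as in Lemma \ref{dilate} (a). Then choose $g$ as in Theorem \ref{avoid} (c), with $J=s^MR$ and with all the variables $X,T$. The order ideal of $\widetilde p(g)$ is $I(g)=B$. So $\theta_g(\widetilde p(g))$ is a unimodular element of $\widetilde P$, and it reduces to $p_0$ modulo $(X,T)$. Setting $T=0$ gives a unimodular lift of $p_0$ in $P$, a contradiction.

(b) It suffices to find $\varepsilon\in E(P\oplus A,(X))$ such that the first component of $\varepsilon u=(p',a')$ is unimodular. Indeed, if $\alpha(p')=1-a'$, then $\Delta_{-p'}\Gamma_\alpha(p',a')=(0,1)$.

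This time call $J$ \emph{good} if, for some $\varepsilon\in E(P\oplus A,(X))$, the first component of $\varepsilon u$ is unimodular modulo $JA$. Such automorphisms lift from quotients of $R$. Arguing by contradiction as in (a), we may thus assume that every nonzero ideal is good, that $(0)$ is not, and that $R$ is nonzero and reduced. Apply Lemma \ref{known} (1) at a minimal prime, noting that $r+1\geq3$. We find $s\neq0$ such that $P_s$ has a basis $q_1,\dots,q_r\in P$ and $u\in E(P_s\oplus A_s)\cdot(0,1)$. Since $sR$ is good, we may replace $u$ by some $\varepsilon u$ and assume that $p$ is unimodular modulo $s$ as well as modulo $(X)$.

With $B$ and $\widetilde P$ as before, set
$$
\widetilde u:=\Big(p+as\sum_iT_iq_i,\ a\Big)\in E\big(\widetilde P\oplus B,(X,T)\big)\cdot u ,
$$
and let $I$ be the order ideal of its first component. Again $I+(X,T)=B$ and $I+s^MB=B$ for all $M$. Moreover $I+aB=B$, because $\widetilde u$ is unimodular. So a prime $Q\supseteq I$ does not contain $as$, and over $B_s$ it contains the elements $f_i+asT_i$. These generate a prime of height $r$ in $k(\q)[X]_a[T]$, where $\q=Q\cap R$. Hence $h(Q)\geq r$.

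Choose $M$ for $\widetilde P$ and $\widetilde u$ as in Lemma \ref{dilate} (b), and $g$ as in Theorem \ref{avoid} (c) with $J=s^MR$. The element $(\theta_g\oplus1)(\widetilde u(g))$ has unimodular first component and lies in $E(\widetilde P\oplus B,(X,T))\cdot u$. Setting $T=0$ shows that $(0)$ is good, a contradiction.

(c) The first assertion follows from (a). The hypotheses pass to $P\oplus A^j$, so for the second it is enough to cancel one copy of $A$. Let $P\oplus A\cong P'\oplus A$. Then $P'\cong(P\oplus A)/Au$ for some unimodular $u$. An element of $E(P_0\oplus R)=E_{r+1}(R)$ carries the reduction of $u$ to the first basis vector. Lifting it to $E(P\oplus A)$, we may assume that $u$ is as in (b). Hence $P'\cong(P\oplus A)/A(0,1)\cong P$.

(d) and (e). The ``only if'' part of (e) is clear. For the rest, by Lemma \ref{known} (2) and Lemma \ref{defect} (a) we may assume that $(R,\m)$ is local. We have to show that $P$ is free in each of two cases:
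\begin{itemize}
\item $P$ is stably free and $r\geq\delta(R)+2$;
\item $\delta(R)=0$ and $\bigwedge^rP$ is free.
\end{itemize}
Suppose first that $R/\m$ is infinite. In the first case $P$ is cancellative by (c), and hence free. In the second we may assume $r\geq 1$. Repeated use of (c) gives $P\cong A^{r-1}\oplus L$, and $L\cong\bigwedge^rP$ is free.

For an arbitrary residue field we use the monic inversion of \cite{q}. Let $T$ be one indeterminate and let $S$ be the localization of $R[T]$ at the monic polynomials. Let $\mathfrak n$ be a maximal ideal of $S$ and set $\q:=\mathfrak n\cap R$. We claim that $P\otimes_AS_{\mathfrak n}[X]$ is free.

If $\q=\m$, then $\mathfrak n\cap R[T]=\m[T]$, since every other prime over $\m$ contains a monic polynomial. Thus $S_{\mathfrak n}=R(T)$. This ring has infinite residue field and defect at most $\delta(R)$, by Lemma \ref{defect} (b), so the case already treated applies. If $\q\neq\m$, then $R/\q$ is a domain that is not a field, so $k(\q)$ is infinite. Hence $P$ is free over $R_\q[X]$, and therefore over $S_{\mathfrak n}[X]$. This proves the claim.

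By Lemma \ref{known} (2), the module $P\otimes_AS[X]$ is extended from $S$. It is therefore free, because $P_0$ is free. So $P\otimes_AA[T]$ becomes free after one monic polynomial in $T$ is inverted. By Lemma \ref{known} (3) it is free, and setting $T=0$ shows that $P$ is free.
\end{proof}

Part (e) solves Serre's problem for the domains in which every upper to zero has unit content.

\begin{corollary}\label{qp}
Let $D$ be a quasi-Pr\"ufer domain. A projective $D[X_1,\dots,X_n]$-module is extended if and only if its determinant is extended. In particular, all stably free $D[X_1,\dots,X_n]$-modules are extended. Moreover, the following statements are equivalent:
\begin{enumerate}
\item[(i)] $D$ is seminormal.
\item[(ii)] For every $n$, all projective $D[X_1,\dots,X_n]$-modules are extended.
\item[(iii)] For some $n\geq1$, all projective $D[X_1,\dots,X_n]$-modules are extended.
\end{enumerate}
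\end{corollary}

\begin{proof}
The first assertion follows from Lemma \ref{defect} (c) and Theorem \ref{main} (e). A stably free module has trivial determinant, which gives the second. The equivalences then follow from Lemma \ref{known} (4).
\end{proof}

The integrally closed quasi-Pr\"ufer domains are the Pr\"ufer domains. Corollary \ref{qp} thus contains the theorem of Lequain and Simis \cite{ls}, which was not used in its proof.

\smallskip

Semistar Nagata rings satisfy the hypotheses on the base ring in Theorem \ref{main} (c), whatever the residue fields of $D$ may be.

\begin{corollary}\label{nagata}
Let $\star$ be a semistar operation on a domain $D$, with $D^\star$ different from the quotient field. Set $R:=\Na(D,\star)$ and $A:=R[X_1,\dots,X_n]$.
\begin{enumerate}
\item If $\delta(D_\p)\leq e$ for each $\p\in\QMax^{\stf}(D)$, then every projective $A$-module of rank at least $e+2$ has a unimodular element and is cancellative.
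\item If each upper to zero in $D[T]$ is quasi-$[\star]$-maximal, then every projective $A$-module $P$ of rank $r\geq1$ is isomorphic to $A^{r-1}\oplus\bigwedge^rP$. In particular, this holds for $\star=t$ when $D$ is a UM$t$-domain.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) By Lemma \ref{known} (7) and Lemma \ref{defect} (a) and (b), the ring $R$ has infinite residue fields and $\delta(R)\leq e$.

Let $w_1,\dots,w_t\in R^m$ be columns whose entries together generate $R$. We claim that $w:=\sum_iT^{(i-1)k}w_i$ is unimodular for large $k$. After multiplying by a unit, we may assume that all the entries lie in $D[T]$. If $k$ exceeds their degrees, every coefficient occurring in some $w_i$ occurs in $w$. So the entries of $w$ do not all lie in $\p[T]$, for any $\p\in\QMax^{\stf}(D)$. This proves the claim.

Applied to the columns of an idempotent matrix, the claim shows that nonzero projective $R$-modules have unimodular elements. Hence projective $R$-modules are free. With $m=1$, it shows that the first entry of a unimodular column can be made a unit by elementary operations. Hence $E_t(R)$ is transitive on unimodular columns for $t\geq2$. Now apply Theorem \ref{main} (c).

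(2) By \cite[Corollary 2.4]{cf1}, the domain $D$ is $\stf$-quasi-Pr\"ufer. By Lemma \ref{defect} (c) we can take $e=0$ in (1), and split off free summands until the rank is one.
\end{proof}

In positive defect, Theorem \ref{main} gives bounds that do not depend on the number of variables. In (2) below they do not depend on the dimension of the base either.

\begin{corollary}\label{bounds}
Let $R$ be a ring and let $A:=R[X_1,\dots,X_n]$.
\begin{enumerate}
\item Suppose that $R$ has valuative dimension at most $d$, with $d\geq1$. Then stably free $A$-modules of rank greater than $d$ are free. If $R$ has infinite residue fields, all projective $A$-modules of rank greater than $d$ have unimodular elements.
\item Suppose that $R$ is a finitely generated algebra over a quasi-Pr\"ufer domain, with fibres of dimension at most $e$. Then stably extended projective $A$-modules of rank at least $e+2$ are extended.
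\end{enumerate}
\end{corollary}

\begin{proof}
(1) We have $\dim R\leq d$, and $\delta(R)+2\leq d+1$ by Lemma \ref{defect} (d). Combine Theorem \ref{main} (d) and (a) with Lemma \ref{known} (5).

(2) By Lemma \ref{defect} (a) and (c), $\delta(R)\leq e$. Apply Theorem \ref{main} (d).
\end{proof}

The splitting bound $\delta(R)+2$ cannot be lowered when $\delta(R)$ is $0$ or $1$. The local ring of $\mathbb Q[t^2,t^3]$ at the origin has defect zero and is not seminormal, so its polynomial ring has a nonfree invertible module. For defect one, consider the two-dimensional normal domain
$$
D:=\mathbb Q[x,y,z]/(z^2+y^3+x^{10}+x^7y),
$$
which satisfies $K_0(D)\neq K_0(D[X_1,X_2])$ \cite{chww}. For some maximal ideal $\m$ there is then a nonfree projective $D_\m[X_1,X_2]$-module. All invertible modules over this ring are free, so $\delta(D_\m)=1$ by Lemma \ref{defect} (d) and Theorem \ref{main} (e). By Theorem \ref{main} (c) we can take the nonfree module to have rank two, and then it has no unimodular element. This example also shows that the hypothesis on uppers to zero cannot be dropped from Corollary \ref{qp}, even for integrally closed Noetherian domains.

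Infinite residue fields entered the argument only in the choice of the directions $v_j$ in Theorem \ref{avoid} (b). We do not know whether parts (a)--(c) of Theorem \ref{main} remain true without this hypothesis. Parts (d) and (e), and Corollaries \ref{qp} and \ref{nagata}, hold with no restriction on residue fields.

\end{document}
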